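\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\lfo}{\lambda_{FO}}
\newcommand{\lsw}{\lambda_{SW}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Torus Surgery with Arbitrary Slope]{Torus Surgery with Arbitrary Slope for Furuta--Ohta Invariants on Homology $S^1\times S^3$}
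\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a surgery formula for the Furuta--Ohta invariant $\lfo$ that covers every regluing of an essentially embedded torus which yields an admissible homology $S^1\times S^3$. The invariant is linear in the slope up to two explicit topological terms: a signature, and an integer $\delta$ determined by the Alexander polynomial. We apply the formula to show that an admissible surgery on a ribbon $2$-knot has $\lfo=\delta/4$, while its Casson--Seiberg--Witten invariant $\lsw$ vanishes. Hence the two invariants are not equivalent on admissible manifolds, and $\lfo$ does not reduce to the Rohlin invariant there. We propose a corrected relation. For trivial Alexander polynomial it is the original conjecture, which remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Furuta and Ohta \cite{FO93} extended the Casson invariant to smooth $4$-manifolds with the $\Z[\Z]$-homology of $S^1\times S^3$, and conjectured that their invariant $\lfo$ lifts the Rohlin invariant $\rho$. Mrowka, Ruberman and Saveliev \cite{MRS11} constructed a lift $\lsw$ of $\rho$ from the Seiberg--Witten equations, and conjectured that $\lfo=-\lsw$. Lin, Ruberman and Saveliev \cite{LRS18,LRS20} extended this conjecture to manifolds whose infinite cyclic cover is a rational homology sphere, and confirmed it for mapping tori of cyclic branched covers. Ma \cite{Ma19,Ma20} set out to compare the two invariants by torus surgery, on the larger class of admissible manifolds. He proved surgery formulae for both along one line of slopes. The slopes lie in a lattice of rank three, and here we treat all of them for $\lfo$. The answer contains a term that distinguishes $\lfo$ from $-\lsw$.

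We first describe the manifolds and this term.

\begin{dfn}
A \emph{homology $S^1\times S^3$} is a closed oriented smooth $4$-manifold $X$ with the integral homology of $S^1\times S^3$, together with a generator $1_X\in H^1(X;\Z)$. Let $\tilde X$ be its infinite cyclic cover and $t$ the positive deck transformation. The \emph{Alexander polynomial} $\Delta_X$ is the characteristic polynomial of $t$ on $H_1(\tilde X;\R)$. We call $X$ \emph{admissible} if $\Delta_X$ has no root on the unit circle. Equivalently, $H^1(X;\C_\beta)=0$ for every non-trivial unitary character $\beta$.
\end{dfn}

For admissible $X$, the invariant $\lfo(X)$ is a quarter of the signed count of irreducible perturbed instantons on the trivial $SU(2)$-bundle \cite{RS04,LRS18}. We use the signs of these papers, so that $\lfo(S^1\times Y)$ is the Casson invariant of $Y$, which is $-1$ for $\Sigma(2,3,5)$.

Let $f$ be a real Laurent polynomial without zeros on the unit circle, and let $w(f)$ be its winding number along that circle. Put
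\[
\delta(f)=\frac{f'(1)}{f(1)}-w(f),\qquad \delta(X)=\delta(\Delta_X).
\]
The function $\delta$ takes products to sums, vanishes on monomials, and changes sign under $t\mapsto t^{-1}$. In particular it vanishes on symmetric polynomials. A multiple of $\Delta_X$ has integer coefficients and value $1$ at $t=1$, so $\delta(X)$ is an integer.

Next we describe the surgery. An embedded torus in a homology $S^1\times S^3$ is \emph{essentially embedded} if it carries the first homology. Its exterior $M$ has boundary $T^3$ and the integral homology of $T^2\times D^2$. From now on $M$ is any compact oriented smooth $4$-manifold with these two properties. Write
\[
H=H_1(\partial M;\Z)\cong\Z^3,\qquad G=H_1(M;\Z)\cong \Z^2 .
\]
The map $H\to G$, $v\mapsto\bar v$, is onto. Let $\lambda$ generate its kernel, and fix an orientation $\wedge\colon\Lambda^2G\cong\Z$. For primitive $v\in H$, let $N_v$ be a copy of $T^2\times D^2$ with meridian $v$, and put $M(v)=M\cup N_v$. This is a homology $S^1\times S^3$ exactly when $\bar v$ is primitive. We then call $v$ a \emph{slope} and take $\phi_v=\bar v\wedge(\,\cdot\,)$ as the generator of $H^1(M(v);\Z)$. A slope is admissible if $M(v)$ is.

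The other term in the formula is a signature. Let $N$ be a copy of $T^2\times D^2$ with $\partial N=\partial M$ and meridian $\lambda$. Both $M$ and $N$ map to $T^2=K(G,1)$. The oriented bordism group $\Omega_4(T^2)$ is detected by the signature, so there is a $5$-dimensional bordism $P$ over $T^2$, relative to the boundary, from $N$ to $M$. For each slope, $P_v=P\cup(N_v\times[0,1])$ is a bordism from $S^1\times S^3$ to $M(v)$, and $\phi_v$ defines a map $P_v\to S^1$. Let $Z_v$ be a regular level set, and set
\[
s(v)=\sign Z_v .
\]
Here $Z_v$ is oriented so that its boundary in $M(v)$ has the normal-first orientation.

\begin{thm}\label{main}
Let $M$ and $P$ be as above. There is a homomorphism $L\colon H\to\Q$ such that for every admissible slope $v$,
\[
\lfo(M(v))=L(v)+\frac14\,\delta(M(v))+\frac18\,s(v).
\]
The last two terms depend only on $\bar v$.
\end{thm}

Let $X$ be admissible and let $\mathcal T\subset X$ be essentially embedded. Choose a basis $\mu,\lambda,\gamma$ of $H$, with $\mu$ the meridian and $\bar\mu\wedge\bar\gamma=1$. Ma's formula \cite[Theorem 1.2]{Ma20} reads
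\[
\lfo(M(\mu+q\lambda))=\lfo(X)+qD^0_{w_{\mathcal T}}(X_{0,1}),
\]
where the last term is a degree zero Donaldson invariant of $X_{0,1}=M(\lambda)$. Along this line of slopes both correction terms are constant, so his formula identifies $L(\lambda)$. Writing $\bar\lambda=\lfo-\frac14\delta$, we obtain the following.

\begin{cor}
Suppose that $M(\gamma)$ is also admissible. Then for every admissible slope $v=p\mu+q\lambda+r\gamma$,
\[
\bar\lambda(M(v))=p\,\bar\lambda(X)+q\,D^0_{w_{\mathcal T}}(X_{0,1})+r\,\bar\lambda(M(\gamma))+\frac18\bigl(s(v)-p\,s(\mu)-r\,s(\gamma)\bigr).
\]
\end{cor}

This should be compared with the Morgan--Mrowka--Szab\'o formula for Seiberg--Witten invariants \cite{MMS97}, which is linear in $(p,q,r)$. The excision formula \cite[Theorem 1.5]{Ma20} expresses $\lfo$ of a union of two torus exteriors through two fillings of general slope, and Theorem \ref{main} applies to both.

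Ma observed in \cite{Ma20} that a general formula would contain a contribution from the bifurcation points of the moduli space of $M$, but did not evaluate it. In \cite{Ma21} he expressed a related count as a periodic rho invariant. Under an additional hypothesis he identified it with Ruberman's torus signature \cite{R20}. The three-dimensional model for such counts is due to Herald \cite{H97}. Our proof uses Ma's description of the moduli space and his intersection argument. What we add is a reduction of the bifurcation count to the winding number of a finite matrix, and the evaluation of this winding number.

Our main application is to $2$-knots.

\begin{thm}\label{ribbon}
Let $X$ be obtained from $S^4$ by surgery on a ribbon $2$-knot. If $X$ is admissible, then
\[
\lfo(X)=\frac14\,\delta(X)\qquad\text{and}\qquad\lsw(X)=0 .
\]
\end{thm}

Every $f\in\Z[t^{\pm1}]$ with $f(1)=1$ is the Alexander polynomial of a ribbon $2$-knot \cite{K61}. For $f=1+k(t-1)$, we have $\delta(f)=k-1$ if $k\ge1$ and $\delta(f)=k$ if $k\le0$. Since $\lsw\equiv\rho \pmod 2$ by \cite[Theorem A]{MRS11}, this settles the question of equivalence for admissible manifolds.

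\begin{cor}
On admissible homology $S^1\times S^3$'s, the sum $\lfo+\lsw$ takes every value in $\frac14\Z$, and $\lfo-\rho$ takes every value in $\frac14\Z/2\Z$. In particular, $\lfo=-\lsw$ and $\lfo\equiv\rho\pmod 2$ both fail in this class.
\end{cor}

Theorem \ref{ribbon} also shows that if $\lfo+\lsw$ is a function of $\Delta_X$, then that function is $\delta/4$. This suggests the following.

\begin{conj}\label{conj}
Every admissible homology $S^1\times S^3$ satisfies $\lfo(X)+\lsw(X)=\frac14\delta(X)$.
\end{conj}

The next example tests Conjecture \ref{conj} modulo $2$, and its proof is independent of Theorem \ref{main}. It also disproves the conjecture, recorded in \cite[\S1.2]{LRS20}, that $\lsw(-X)=-\lsw(X)$ for all spin rational homology $S^1\times S^3$'s.

\begin{prop}\label{inoue}
Let $X$ be the mapping torus of a linear automorphism of $T^3$, with $\Delta_X=t^3-t-1$. Then $X$ is admissible, $\lfo(X)=0$, $\delta(X)=-4$, and $\lsw(X)=\lsw(-X)$ is odd.
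\end{prop}

We do not prove Conjecture \ref{conj} in general. When $\Delta_X=1$ it is the conjecture of \cite{MRS11,LRS18}. Our examples do not contradict that conjecture, and Theorem \ref{ribbon} confirms it for ribbon $2$-knots. We also do not treat tori that are not essentially embedded.

\subsection*{Outline}
Section \ref{s:top} attaches a matrix to $M$ and computes its winding numbers. Section \ref{s:red} relates this matrix to the linearized instanton equation. Section \ref{s:sur} proves Theorem \ref{main}, and Section \ref{s:app} proves Theorem \ref{ribbon} and Proposition \ref{inoue}.

\section{Surgery Presentations}\label{s:top}

In this section $v$ is a slope, $X=M(v)$, and homology has real coefficients unless otherwise stated. We write $\Lambda=\R[t^{\pm1}]$, and $\doteq$ denotes equality up to a unit of $\Lambda$. By \cite{Mi68}, the $\Lambda$-modules $H_1(\tilde X)$ and $H_2(\tilde X)$ are torsion, of orders $\Delta_X(t)$ and $\Delta_X(t^{-1})$, and $\Delta_X(1)\neq0$.

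\subsection{The Signature Term}
Let $\tilde P_v$ be the infinite cyclic cover of $P_v$. A \emph{cut} is a compact properly embedded hypersurface that divides $\tilde P_v$ into a negative and a positive half. We orient it as part of the boundary of the positive half. A lift of $Z_v$ is a cut.

\begin{lem}\label{cut}
Every cut has signature $s(v)$. This number is unchanged by surgery over $T^2$ in the interior of $P$.
\end{lem}

\begin{proof}
Since $H_2(\tilde X)$ is torsion, its $\Lambda$-valued intersection form vanishes. So every compact piece of $\partial\tilde P_v=\tilde X\sqcup(\R\times S^3)$ has signature zero. After a translation, two cuts are disjoint, and together with such pieces they bound a compact $5$-manifold. Novikov additivity gives the first claim. The trace of a surgery on $P$ contains a bordism, relative to the boundary, between the old and the new $Z_v$. This gives the second.
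\end{proof}

We will produce cuts as follows. Choose a handle decomposition of $P_v$ relative to $S^1\times S^3$. In the cover, attach only some of the lifted handles: none far towards the negative end, and all far towards the positive end. The resulting level is an open manifold $\mathcal Z$ that agrees with $\R\times S^3$ on one end and with $\tilde X$ on the other. Removing the ends gives cuts that exhaust $\mathcal Z$. So if the intersection form on $H_2(\mathcal Z)$ has finite rank, its signature is $s(v)$.

\subsection{The Surgery Matrix}
By Lemma \ref{cut}, we may assume that $P$ is connected and that $\pi_1P\to G$ is an isomorphism. Both $\pi_1N$ and $\pi_1M$ then surject onto $\pi_1P$. By handle trading \cite{W71}, $P$ is built on $N$ from handles of index $2$ and $3$ only. There are equally many of each, say $k$, since $\chi(M)=\chi(N)$.

Let $M^+$ be the middle level. The $2$-handles are attached along null-homotopic circles, so $M^+=N\#B$, where $B$ is a connected sum of $k$ sphere bundles over $S^2$. Let $S^0_i\subset B$ be the belt spheres of the $2$-handles and $S_i$ the attaching spheres of the $3$-handles. Dually, $M^+$ is obtained from $M$ by surgery on null-homologous circles $c_1,\dots,c_k$.

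The universal cover of $N$ is contractible, so $H_2(M^+;\R[G])=H_2(B)\otimes\R[G]$. Choose a basis of $H_2(B)$ in which the intersection form is $J=\operatorname{diag}(I_k,-I_k)$. Lifts of the $S_i$ are the columns of a $2k\times k$ matrix over $\R[G]$,
\[
\Psi=\begin{pmatrix}\Psi_+\\ \Psi_-\end{pmatrix},\qquad \Psi^*J\Psi=\Psi_+^*\Psi_+-\Psi_-^*\Psi_-=0 .
\]
Here $*$ is the transpose combined with $g\mapsto g^{-1}$. The relation holds because the spheres are disjoint and framed. In the same way the $S^0_i$ give a real matrix $\Phi^0$, whose columns span a Lagrangian. Let $\Psi^v$ be the image of $\Psi$ under $g\mapsto t^{\phi_v(g)}$, and put $f^v_\pm=\det\Psi^v_\pm\in\Lambda$.

\begin{prop}\label{wind}
Let $v$ be an admissible slope. Then $f^v_\pm$ have no zeros on the unit circle, and
\begin{enumerate}
\item[(a)] $\delta(f^v_+)+\delta(f^v_-)=-2\delta(X)$,
\item[(b)] $w(f^v_+)-w(f^v_-)=s(v)$.
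\end{enumerate}
\end{prop}

Part (b) is a concrete form of the relation between loops of Lagrangians and codimension one signatures, which goes back to Shaneson \cite{Sh69}. The position of the roots of $\Delta_X$ relative to the unit circle also governs the index of the end-periodic de Rham complex \cite{MRS14}.

\begin{proof}
The middle level of $P_v$ is $X^+=(S^1\times S^3)\#B$, and $H_2(\tilde X^+)=\Lambda^{2k}$. Let $U$ be the part of $P_v$ between $X^+$ and $X$. Then $H_2(\tilde U)=\coker\Psi^v$ and $H_1(\tilde U)=0$. Since $U$ is obtained from $X$ by attaching $k$ two-handles, there is an exact sequence
\[
0\to H_2(\tilde X)\to\coker\Psi^v\to\Lambda^k\to H_1(\tilde X)\to0 .
\]
Hence $\Psi^v$ is injective, and the torsion submodule of its cokernel is $H_2(\tilde X)$. As $\Lambda$ is a principal ideal domain, we can write
\[
\Psi^v=\Phi C,\qquad \Phi=\begin{pmatrix}\Phi_+\\ \Phi_-\end{pmatrix},\qquad \det C\doteq\Delta_X(t^{-1}),
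\]
where $\Phi$ is split injective and $C$ is a $k\times k$ matrix over $\R[t]$. We have $\Phi^*J\Phi=0$. For $|z|=1$ the matrix $\Phi(z)$ is injective and $|\Phi_+(z)x|=|\Phi_-(z)x|$ for all $x$, so both $\Phi_\pm(z)$ are invertible. Thus $f^v_\pm=\det\Phi_\pm\det C$ has no zeros on the unit circle.

Choose a matrix $\Phi'$ with $\Phi^*J\Phi'=I$. After replacing it by $\Phi'-\frac12\Phi(\Phi'^*J\Phi')$, we also have $\Phi'^*J\Phi'=0$. Then $g=(\Phi\ \ \Phi')$ is invertible over $\Lambda$ and is an isometry from the hyperbolic form to $J$.

\smallskip
(a) Take determinants in
\[
(\Phi\ \ J\Phi)^*\,J\,g=\begin{pmatrix}0&I\\2\Phi_+^*\Phi_+&\Phi^*\Phi'\end{pmatrix}.
\]
Since $\det(\Phi\ \ J\Phi)=(-2)^k\det\Phi_+\det\Phi_-$, this gives $(\det\Phi_-)(t^{-1})\doteq(\det\Phi_+)(t)$. So $\delta(\det\Phi_+)+\delta(\det\Phi_-)=0$, and (a) follows from $\delta(\det C)=-\delta(X)$.

\smallskip
(b) Fix a large $n$. Let $\mathcal Z$ be obtained from $\tilde X^+$ by surgery on the spheres $t^jS^0_i$ with $j\le-n$ and $t^jS_i$ with $j\ge n$. This is a level of the kind described after Lemma \ref{cut}. The intersection form $Q(x,y)$ on $\Lambda^{2k}$ is the constant coefficient of $x^*Jy$. The surgered spheres span the isotropic real subspace
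\[
\mathcal I=\Phi^0\Lambda^k_{\le-n}\oplus\Psi^v\Lambda^k_{\ge n},
\]
where the subscripts restrict the powers of $t$. The second homology of the complement of the spheres maps onto both $\mathcal I^\perp$ and $H_2(\mathcal Z)$, preserving intersection numbers. So it suffices to compute the signature of $Q$ on $\mathcal I^\perp$.

The isotropic subspace $\mathcal I_1=\Phi^0\Lambda^k_{\le-n}\oplus\Phi\Lambda^k_{\ge n}$ contains $\mathcal I$ with finite codimension. Passing to the orthogonal complement of an isotropic subspace preserves the signature, so we may replace $\mathcal I$ by $\mathcal I_1$. For large $n$ there is a $Q$-orthogonal decomposition
\[
\Lambda^{2k}=\Lambda^{2k}_{\le-n}\oplus K\oplus g\Lambda^{2k}_{\ge n},\qquad K=\Lambda^{2k}_{>-n}\cap g\Lambda^{2k}_{<n},
\]
in which $K$ is finite dimensional. The two summands of $\mathcal I_1$ are Lagrangian in the two outer summands. Therefore $\mathcal I_1^\perp=\mathcal I_1\oplus K$ and $s(v)=\sign K$.

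Now complete $\Lambda^{2k}$ to $\ell^2(\Z)^{2k}=\mathcal H_+\oplus\mathcal H_-$, where $Q$ is $\pm$ the inner product on $\mathcal H_\pm$. Both $g$ and $g^{-1}$ are bounded, so the decomposition persists. The closure $\mathcal J$ of $\mathcal I_1$ thus satisfies $\mathcal J^\perp=\mathcal J\oplus K$. On the other hand $\mathcal J$ is isotropic, so it is the graph of an isometry between closed subspaces of $\mathcal H_+$ and $\mathcal H_-$. If $K_\pm\subset\mathcal H_\pm$ are the orthogonal complements of these subspaces, then $\mathcal J^\perp=\mathcal J\oplus K_+\oplus K_-$. Hence $s(v)=\dim K_+-\dim K_-$.

Finally, $K_\pm$ is the cokernel of the injective operator
\[
\ell^2(\Z_{\le-n})^k\oplus\ell^2(\Z_{\ge n})^k\longrightarrow\ell^2(\Z)^k,\qquad(x,y)\longmapsto\Phi^0_\pm x+\Phi_\pm y .
\]
The Toeplitz index theorem gives $\dim K_\pm=k(2n-1)+w(\det\Phi_\pm)$. Subtracting, and noting that $w(\det C)$ cancels, we get (b).
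\end{proof}

\begin{cor}\label{wplus}
There is a homomorphism $\kappa\colon H\to\R$ such that every admissible slope satisfies
\[
w(f^v_+)=\kappa(v)+\delta(M(v))+\tfrac12s(v).
\]
Moreover, $\delta(M(v))$ and $s(v)$ depend only on $\bar v$.
\end{cor}

\begin{proof}
Write $\det\Psi_+\det\Psi_-=\sum_g a_gg$. We may assume that an admissible slope exists, and then $\sum a_g\ne0$. Put $2\kappa(v)=\sum a_g\phi_v(g)/\sum a_g$. This is the logarithmic derivative of $f^v_+f^v_-$ at $t=1$. Part (a) of Proposition \ref{wind} now reads $w(f_+^v)+w(f_-^v)=2\kappa(v)+2\delta(M(v))$. Add part (b). The last claim holds because $f^v_\pm$ depend only on $\bar v$.
\end{proof}

\section{The Reducible Locus}\label{s:red}

Let $M_o=M\cup[0,\infty)\times T^3$ have a cylindrical metric that is flat on $T^3$, and let $\hat G=\Hom(G,U(1))$. A non-trivial $\beta\in\hat G$ is non-trivial on $H$, so $H^*(T^3;\C_\beta)=0$. By \cite{APS75}, the $L^2$ de Rham complex of $M_o$ then computes $H^*(M;\C_\beta)$, and the operator
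\[
D_\beta=d^*\oplus d^+\colon L^2_1(\Lambda^1\otimes\C_\beta)\longrightarrow L^2((\Lambda^0\oplus\Lambda^+)\otimes\C_\beta)
\]
is Fredholm. Its index is zero, since $\chi(M)=0$ and the twisted signature of $M$ equals that of $M^+$, which vanishes. At the flat $SU(2)$-connection $\alpha\oplus\alpha^{-1}$, the off-diagonal part of the linearized instanton equation is $D_{\alpha^2}$.

Consider a family of complex Fredholm operators of index zero over a compact oriented surface, invertible along the boundary. Its \emph{degree} is the relative Euler number of the canonical section of the determinant line. For a generic family, this is the signed count of the non-invertible members. It is invariant under homotopies that remain invertible along the boundary.

\begin{prop}\label{degree}
For $\beta\neq1$, the operator $D_\beta$ is invertible if and only if $\det\Psi_+(\beta)\ne0$. Let $\Omega\subset\hat G\setminus\{1\}$ be a compact subsurface such that $D_\beta$ is invertible on $\partial\Omega$. Then the degree of $D$ over $\Omega$ is the winding number of $\det\Psi_+$ along $\partial\Omega$.
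\end{prop}

\begin{proof}
Since $H^0(M;\C_\beta)=0$, we may replace $D_\beta$ by $d^+$ acting on the space $\mathcal C$ of $1$-forms modulo exact forms.

Choose disjoint tubes $S^1\times B^3$ around the circles $c_i$, with angular coordinate $\theta\in\R/\Z$ and radial coordinate $r$. Lifts of the tubes to the $G$-cover trivialize $\C_\beta$ on them. On the $i$-th tube let $\eta_i=\psi(r)\,\mathrm{vol}_{S^2}$, where $\mathrm{vol}_{S^2}$ has integral one, $\psi=0$ near $r=0$, and $\psi=1$ for $r\ge\frac14$. Then $\tau_i=d\eta_i$ is a Thom form of $c_i$. Let $\chi(r)$ be a cut-off function supported in the tube and equal to $1$ for $r\le\frac12$. The map
\[
e\colon\mathcal C\to\C^k,\qquad e_i(a)=\int a\wedge\tau_i,
\]
is split by the forms $a_i=\chi\,d\theta$ on the tubes.

\smallskip
\noindent\emph{Step 1: reduction to a matrix.}
The operator $d^+$ is injective on $\ker e$. Indeed, $d^+a=0$ implies $da=0$ by Stokes' theorem. If also $e(a)=0$, then $[a]$ extends over $M$ with $2$-cells attached along the $c_i$. That space has fundamental group $G$, and $H^1(G;\C_\beta)=0$. So $a$ is exact.

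The index is zero, so the spaces $\mathcal K_\beta=(d^+\ker e)^\perp$ form a vector bundle of rank $k$. The family $D$ reduces to the maps $\C^k\to\mathcal K_\beta$ that send the $i$-th basis vector to the projection of $d^+a_i$. Integration by parts shows that $\mathcal K_\beta$ consists of the self-dual $L^2$ forms $\omega$ with $d\omega=\sum m_i\tau_i$ for some constants $m_i$. Moreover,
\begin{equation}\label{pair}
\int da_i\wedge\bar\omega=\bar m_i .
\end{equation}

\smallskip
\noindent\emph{Step 2: the target.}
Let $\omega\in\mathcal K_\beta$. On the $i$-th tube the form $\omega-m_i\eta_i$ is closed, hence equal to $db_i$ for some $b_i$. Adding a multiple of $d\theta$, we arrange that $e_i(b_i)=0$. Put $\omega'=\omega-\sum d(\chi b_i)$. This form equals $m_i\mathrm{vol}_{S^2}$ for $\frac14\le r\le\frac12$. So we may remove the part $r<\frac12$ of each tube and extend $\omega'$ as $m_i\mathrm{vol}_{S^2}$ over $D^2\times S^2$. The result is a closed $L^2$ form on $M^+$ with its cylindrical end. Changing $b_i$ by an exact form changes it by an exact form. We obtain a linear map, continuous in $\beta$,
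\[
j\colon\mathcal K_\beta\longrightarrow H^2(M^+;\C_\beta)\cong\C^{2k}.
\]

The map $j$ preserves the pairing $\int\omega_1\wedge\bar\omega_2$. Indeed, the forms $d(\chi b_i)$ pair to zero with each other and with $\mathcal K_\beta$, and $\omega_1'\wedge\bar\omega_2'$ vanishes on the pieces that were removed and inserted. Hence $j$ is an isomorphism onto a maximal positive subspace for $J$.

Since $\int_{S_i}j(\omega)=m_i$, equation \eqref{pair} says that $da_i$ pairs with $\omega$ as the Poincar\'e dual of $S_i$ pairs with $j(\omega)$. Under $j$, the map of Step 1 is therefore $\Psi(\beta)$ followed by the $J$-orthogonal projection onto $j(\mathcal K_\beta)$.

\smallskip
\noindent\emph{Step 3: deformation.}
Maximal positive subspaces are graphs of strict contractions $\C^k\to\C^k$. Scaling the contraction deforms $j(\mathcal K_\beta)$ to $\C^k\oplus0$, continuously in $\beta$. The image of $\Psi(\beta)$ is isotropic, and the kernel of each projection is negative definite. So the kernel of the composite is $\ker\Psi(\beta)$ throughout the deformation. At the end the composite is $\Psi_+(\beta)$. Both claims follow.
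\end{proof}

\section{The Surgery Formula}\label{s:sur}

\subsection{The Set-Up}
Let $\T=\Hom(H,U(1))$. The $SU(2)$-character variety of $\partial M$ is the quotient of $\T$ by inversion. The eight fixed points are the central connections, and we write $\T^*$ for their complement. The torus $\T$ contains $\hat G$ and the subtori
\[
\T_v=\{\alpha:\alpha(v)=1\},
\]
which we co-orient by $d\arg\alpha(v)$. The flat connections on $N_v$ are abelian and have boundary values in $\T_v$.

We quote the following facts about the moduli space of charge-zero finite-energy instantons on $M_o$ with a holonomy perturbation $\sigma$. Its irreducible part is denoted by $\M^*$.

\begin{thm}[{Ma \cite[Theorem 1.10 and \S\S7--8]{Ma20}}]\label{ma}
Let $V$ be a finite set of admissible slopes. For generic small $\sigma$ the following hold.
\begin{enumerate}
\item[(i)] The perturbed $U(1)$-instantons form a torus, which is a small deformation of $\hat G$. The reducible locus is its quotient by inversion.
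\item[(ii)] The space $\M^*$ is a regular $1$-manifold. Its asymptotic map avoids the central connections and is transverse to the image of $\T_v$ for each $v\in V$.
\item[(iii)] The space $\M^*$ is compactified by finitely many reducibles, the \emph{bifurcation points}. They lie outside a fixed neighborhood of the central connections. There they are exactly the points at which the off-diagonal linearized operator is not invertible. Near each of them the moduli space is
\[
\{(x,z)\in\R^2\times\C: h(x,|z|)\,z=0\}/U(1),
\]
where $h(\cdot,0)$ represents the determinant section and has a non-degenerate zero at $x=0$.
\item[(iv)] Let $v\in V$, and give $M(v)$ a long neck along $\partial M$. Gluing to flat connections on $N_v$ is a bijection from the points of $\M^*$ with limit in the image of $\T_v$ to the irreducible perturbed instantons on $M(v)$. These instantons are regular.
\end{enumerate}
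\end{thm}

\subsection{The Orientation}
We need one orientation that is compatible with all slopes. The quotient of $\T^*$ by inversion is not orientable, so we work on the double cover.

Let $\mathcal B$ be the space of charge-zero connections on $M_o$ that converge exponentially to $\alpha\oplus\alpha^{-1}$ for some $\alpha\in\T^*$, modulo gauge transformations with diagonal limit. It fibers over $\T^*$. The fibers are connected, because $SU(2)$-bundles relative to the boundary are classified by their charge. Let $\hat\M\subset\mathcal B$ be the closure of the preimage of $\M^*$. It is a compact $1$-manifold with a map to $\T^*$. Each boundary point $b$ is a $U(1)$-instanton, and the orientation of $G$ gives it a local degree $\deg b=\pm1$ as a zero of the determinant section.

Call a sign \emph{universal} if it depends only on conventions, and not on $M$ or $v$.

\begin{lem}\label{orient}
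There are an orientation of $\hat\M$ and universal signs $\epsilon_1,\epsilon_2$ such that
\[
\hat\M\cdot\T_v=8\epsilon_1\lfo(M(v))\quad(v\in V),\qquad\partial\hat\M=\epsilon_2\sum_b(\deg b)\,b .
\]
\end{lem}

\begin{proof}
Let $\mathcal L\to\mathcal B$ be the real determinant line of the deformation complex, with the limit allowed to vary. At the irreducible points of $\hat\M$ it is the tangent line.

Let $u\in H$ be primitive, and let $A'$ be an abelian connection on $N_u$ with the same limit $\alpha$ as $A\in\mathcal B$. The deformation complex of $A'$ is the sum of a complex linear part $D'$ and an untwisted real part. The latter has $H^0=H^0(T^3)$, $H^1=T\T_u$ and $H^+=0$. So the gluing isomorphism for determinant lines \cite{D87,D02} takes the form
\begin{equation}\label{glue}
\det\nolimits_{A\#A'}(M(u))\cong\mathcal L_A\otimes(T\T/T\T_u)^*\otimes\det\nolimits_\R D' .
\end{equation}
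The last two factors are oriented, continuously in $(A,A')$.

Given a loop in $\mathcal B$, choose $u$ so that $\alpha(u)$ has degree zero along it. The limits then extend to a loop of abelian connections on $N_u$. The determinant line of a closed $4$-manifold is orientable \cite{D87}, so \eqref{glue} shows that $\mathcal L$ is orientable along the loop. Hence $\mathcal L$ is orientable. At the flat connections in $\hat G\cap\T^*$ it is
\[
\Lambda^2H^1(M;\R)\otimes H^0(M;\R)^*\otimes\det\nolimits_\R D_{\alpha^2}.
\]
We orient it there by the orientation of $G$ and the complex structure. This orients $\hat\M$.

Let $v\in V$. The part of $\mathcal B$ over $\T_v\cap\T^*$ is connected. So we can compare \eqref{glue} with Donaldson's orientation for $M(v)$ at any one point of it. We choose a flat abelian connection on $M(v)$. There \eqref{glue} is the product of a complex linear isomorphism and the Mayer--Vietoris isomorphism $\Lambda^2H^1(M;\R)\to H^1(M(v);\R)$. The latter is contraction with $\bar v$, and takes $\wedge$ to $\phi_v$. So the orientations agree up to a universal sign.

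At a glued irreducible instanton, \eqref{glue} is given by the derivative of $\arg\alpha(v)$ along $\hat\M$. Thus the sign of the instanton is its intersection sign with $\T_v$, up to a universal sign. Each instanton has two lifts to $\hat\M$, and $\lfo$ is a quarter of the count. This proves the first formula.

Near a bifurcation point, $\mathcal L$ is oriented by the orientation of the $x$-plane and by the complex structures on the $z$-line and the target of $h$. Along the irreducible arc, the linearized equation maps the $x$-plane isomorphically to the target by $z\,d_xh$. So the arc is oriented by $\epsilon\cdot\deg b\cdot\partial/\partial|z|$ with $\epsilon$ universal. This proves the second formula.
\end{proof}

\subsection{The Proof of Theorem \ref{main}}
Fix a non-empty finite set $V$ of admissible slopes, and define
\[
F\colon\hat G\to\C,\qquad F(\alpha)=\det\Psi_+(\alpha^2).
\]
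The circle $\hat G\cap\T_v$ is parametrized by $z\mapsto z^{\phi_v}$, and on it $F=f^v_+(z^2)$. By Proposition \ref{wind}, $F$ does not vanish on these circles or at the central points. Choose a compact subsurface $\Omega\subset\hat G$ that contains $F^{-1}(0)$ in its interior and misses these circles and points. Thicken it to a set $\Omega'\subset\T$ that misses $\T_v$ for all $v\in V$.

Take $\sigma$ small. By Theorem \ref{ma}(iii) and Proposition \ref{degree}, all points of $\partial\hat\M$ have their limits in $\Omega'$. By the same proposition and the homotopy invariance of the degree, the sum of $\deg b$ over each component of $\Omega'$ is the winding number of $F$ along the boundary of the corresponding component of $\Omega$.

Let $F_1$ be a generic small perturbation of $F$, and let $\Gamma=F_1^{-1}([0,\infty))$. This is a $1$-chain in $\hat G$. We orient it so that its boundary is the set of zeros of $F_1$, counted with their degrees. By Lemma \ref{orient}, the boundary of $\hat\M-\epsilon_2\Gamma$ has total weight zero in each component of $\Omega'$. Adding arcs in $\Omega'$, we complete this chain to a cycle $c$ in $\T$.

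The number $c\cdot\T_v$ is the degree of $\alpha(v)$ along $c$, which is linear in $v$. The added arcs miss $\T_v$. Up to a universal sign, $\Gamma\cdot\T_v$ is the winding number of $F$ along $\hat G\cap\T_v$, which is $2w(f^v_+)$. So there is a universal sign $\varepsilon$ such that
\[
8\lfo(M(v))=\epsilon_1\,c\cdot\T_v+2\varepsilon\,w(f^v_+)\qquad(v\in V).
\]
By Corollary \ref{wplus}, the rational-valued function
\begin{equation}\label{lin}
v\longmapsto\lfo(M(v))-\varepsilon\Bigl(\frac14\delta(M(v))+\frac18s(v)\Bigr)
\end{equation}
agrees on $V$ with a linear function. Since $V$ was arbitrary, \eqref{lin} respects every linear relation among admissible slopes. It therefore extends to a homomorphism $L\colon H\to\Q$.

It remains to show that $\varepsilon=1$, and one example suffices. Let $K\subset S^3$ be a knot with $\sign K\ne0$. Let $M$ be the product of a circle $\gamma$ with the exterior of $K$. In a suitable blow-up $W$ of $[0,1]\times S^3$, there is a null-homologous annulus from the unknot to $K$. Let $P$ be the product of the circle with its exterior.

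The fillings $M(\mu)$ and $M(\mu+\gamma)$ are $S^1\times S^3$, and for both we have $Z_v=W$. The filling $M(2\mu+\gamma)$ is the mapping torus of the covering involution on the double branched cover of $K$. Its Furuta--Ohta invariant is $\frac18\sign K$ by \cite[Theorem C]{LRS18}. For this slope, $Z_v$ is the double cover of $W$ branched along the annulus, which has signature $2\sign W+\sign K$. All three fillings have Alexander polynomial $1$. Linearity of \eqref{lin} gives $\frac18\sign K=\frac\varepsilon8\sign K$. Hence $\varepsilon=1$. \qed

\section{Applications}\label{s:app}

\subsection{Ribbon $2$-Knots}
Let $E$ be the free group on $t,a_1,\dots,a_n$, and write $[u,u']=uu'u^{-1}u'^{-1}$. Let $\mathcal N$ be the normal closure of the elements $[t,a_j]$. It is contained in the normal closure $\langle\!\langle t\rangle\!\rangle$ of $t$. Put $\mathcal N_2=[\langle\!\langle t\rangle\!\rangle,\mathcal N]$.

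Identify $E$ with the fundamental group of $\#^{n+1}(S^1\times S^3)$. For $c=(c_1,\dots,c_n)\in\mathcal N^n$, let $X(c)$ be the result of surgery on the loops $a_ic_i$. The framings do not matter, since the twist along the $3$-sphere dual to $a_i$ changes the $i$-th framing only. The manifold $X(c)$ is a homology $S^1\times S^3$, and we choose the generator of $H^1$ that is $1$ on $t$.

Surgery on a ribbon $2$-knot has this form. Indeed, it is the boundary of the exterior of a ribbon $3$-disk. That exterior is a $5$-dimensional handlebody with $1$-handles $x_0,\dots,x_n$, and with $2$-handles that we may take to give the relations $x_i=w_ix_0w_i^{-1}$. With $t=x_0$ and $a_i=x_it^{-1}$, the relators become $a_i[t,w_i]$.

The abelianized kernel of $E\to\Z$ is $\Z[t^{\pm1}]^n$. The images of the $a_ic_i$ form a presentation matrix $R(c)$ of $H_1(\tilde X(c);\Z)$, and $R(c)\equiv I$ modulo $t-1$. In particular $\det R(c)\neq0$.

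The trace of the connected sums and surgeries is a bordism from $S^1\times S^3$ to $X(c)$ with handles of index $1$ and $2$. Let $\mathcal Z$ be a level in its infinite cyclic cover, as described after Lemma \ref{cut}.

\begin{lem}\label{zero}
The intersection form on $H_2(\mathcal Z;\R)$ vanishes.
\end{lem}

\begin{proof}
The manifold $\mathcal Z$ is obtained by surgery on circles from a connected sum of $\R\times S^3$ with copies of $S^1\times S^3$. That connected sum has $H_2=0$. The circles are linearly independent in its first homology, because $\det R(c)\ne0$. So $H_2(\mathcal Z;\R)$ is spanned by the belt spheres, which are disjoint and framed.
\end{proof}

\begin{lem}\label{add}
Let $c,c',c''\in\mathcal N^n$ satisfy $c_i\equiv c_i'c_i''$ modulo $\mathcal N_2$ for all $i$. If $X(c)$, $X(c')$ and $X(c'')$ are admissible, then
\[
\bar\lambda(X(c))=\bar\lambda(X(c'))+\bar\lambda(X(c'')).
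\]
\end{lem}

\begin{proof}
Write $c_i=c_i'c_i''\prod_j[u_{ij},u'_{ij}]^{\pm1}$ with $u_{ij}\in\langle\!\langle t\rangle\!\rangle$ and $u_{ij}'\in\mathcal N$. Let $x,y$ be a basis of $\pi_1N$ with $x\wedge y=1$. For $u\in E$, let $u(x)$ and $u(y)$ denote the results of substituting $x$ and $y$ for $t$. Let $M$ be obtained from $N\,\#\,n(S^1\times S^3)$ by surgery on the loops
\[
a_i\,c_i'(x)\,c_i''(y)\prod_j[u_{ij}(x),u'_{ij}(y)]^{\pm1},\qquad i=1,\dots,n .
\]
These loops are homologous to the $a_i$, so $M$ has the homology of $N$.

Choose slopes with $\bar v'=-y$ and $\bar v''=x$. Filling along $v'$, $v''$ and $v'+v''$ imposes the relations $y=1$, $x=1$ and $x=y$, respectively. Homotopic loops in a $4$-manifold are isotopic, so
\[
M(v')=X(c'),\qquad M(v'')=X(c''),\qquad M(v'+v'')=X(c),
\]
with the stated generators of $H^1$. Take for $P$ the trace of the construction of $M$. By Lemma \ref{zero}, $s$ vanishes on the three slopes. Theorem \ref{main} says that the three values of $\bar\lambda$ are $L(v')$, $L(v'')$ and $L(v'+v'')$.
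\end{proof}

\begin{proof}[Proof of Theorem \ref{ribbon}]
We show that $\bar\lambda(X(c))=0$ and $\lsw(X(c))=0$ whenever $X(c)$ is admissible.

\smallskip
\noindent\emph{Step 1: every class in $(\mathcal N/\mathcal N_2)^n$ has an admissible representative.}
The element $t^m[t,[t,a_j]]t^{-m}\in\mathcal N_2$ represents $t^m(t-1)^2a_j$ in $\Z[t^{\pm1}]^n$. So within a class we can change $R(c)$ by any multiple of $(t-1)^2$. Modulo $(t-1)^2$, the matrix $R(c)$ is a product of elementary matrices $I+m(t-1)e_{ij}$ with $i\ne j$ and a diagonal matrix of powers of $t$. We can thus arrange that $\det R(c)$ is a monomial.

\smallskip
\noindent\emph{Step 2: generators.}
The group $\mathcal N/\mathcal N_2$ is abelian, and $\langle\!\langle t\rangle\!\rangle$ acts trivially on it. In this group $[t^{-1},a_j]$ is inverse to $[t,a_j]$. Call $c$ \emph{elementary} if its only non-trivial entry is $c_i=g[t^{\pm1},a_j]g^{-1}$, with $g$ a word in $a_1,\dots,a_n$. Then the elementary tuples generate $(\mathcal N/\mathcal N_2)^n$ as a monoid.

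For an elementary tuple, the relators other than the $i$-th kill all $a_l$ with $l\ne i$. The $i$-th relator then becomes $a_i$ if $j\ne i$, and a conjugate of $a_i$ if $j=i$. So $\pi_1X(c)=\Z$. There are no irreducible flat connections and $\Delta_{X(c)}=1$, so $\bar\lambda(X(c))=0$. The same holds for the trivial tuple.

\smallskip
\noindent\emph{Step 3: induction.}
Let $X(c)$ be admissible. We use induction on the least number of elementary tuples whose product is the class of $c$. If this number is zero, apply Lemma \ref{add} with $c'$ and $c''$ trivial. Otherwise write $c\equiv c'c''$ with $c''$ elementary and $c'$ in a shorter class. By Step 1 we may take $X(c')$ admissible. Lemma \ref{add} gives $\bar\lambda(X(c))=0$.

\smallskip
\noindent\emph{Step 4: the Seiberg--Witten invariant.}
By definition \cite{MRS11},
\[
\lsw(X)=\#\M(X,g,\beta)-\ind_\C D^+(Z_+,g,\beta)-\tfrac18\sign Z .
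\]
Here $(g,\beta)$ is a regular pair of a metric and a perturbation, and $\M(X,g,\beta)$ is the monopole moduli space. The manifold $Z_+=Z\cup\tilde X_+$ is spin and end-periodic, $Z$ is its compact part, and $D^+$ is the Dirac operator.

Let $Z_+$ be $\mathcal Z$ with its negative end capped off by a ball. It is spin, because the trace from $S^1\times S^3$ to $X(c)$ is a homology cobordism. By Lemma \ref{zero}, $\sign Z=0$. Both $X(c)$ and $Z_+$ are obtained from round cylinders and a cap by connected sums with $S^1\times S^3$ and surgeries on circles. The Gromov--Lawson construction \cite{GL80} is local. So it gives a metric $g$ of positive scalar curvature on $X(c)$, and a compatible end-periodic metric of uniformly positive scalar curvature on $Z_+$. By the Weitzenb\"ock formula, the pair $(g,0)$ is regular, the moduli space is empty, and $D^+(Z_+,g,0)$ is invertible. Hence $\lsw(X(c))=0$.
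\end{proof}

\begin{exm}
Take the ribbon $2$-knot with group $\langle t,a\mid tat^{-1}=a^2\rangle$. Then $\Delta_X=t-2$ and $\delta(X)=-1$, so $\lfo(X)=-\frac14$. The absolute value can be checked by hand. An irreducible representation must send $t$ to an element that inverts the image of $a$. Up to conjugacy the only one is $a\mapsto e^{2\pi i/3}$, $t\mapsto j$. The Fox derivatives of the relator are $1-a^2$ and $t-1-a$. In the adjoint representation the first is invertible on the plane spanned by $j$ and $k$, and the second is $-3$ on the line spanned by $i$. So the representation is non-degenerate, and the instanton count is $\pm1$.
\end{exm}

\subsection{A Mapping Torus of $T^3$}
The manifold in Proposition \ref{inoue} is an Inoue surface and one of the Cappell--Shaneson mapping tori. The use of its Rohlin invariant goes back to \cite{CS76}.

\begin{proof}[Proof of Proposition \ref{inoue}]
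Let $A\in SL(3,\Z)$ be the matrix by which $t$ acts on $H_1(T^3;\Z)$. Since $\Delta_X(\pm1)=-1$, both $A-I$ and $A+I$ are invertible over $\Z$. In particular $X$ is a homology $S^1\times S^3$. The polynomial $\Delta_X$ has one real root, which exceeds $1$, and two conjugate roots inside the unit circle. So $X$ is admissible, and $\delta(X)=-2-2=-4$.

Consider a representation of $\pi_1X=\Z^3\rtimes_A\Z$ in $SU(2)$. If the image of $\Z^3$ is central, the representation is abelian. Otherwise that image lies in a unique maximal torus, which the image of $t$ normalizes. The resulting character $\alpha$ of $\Z^3$ satisfies $\alpha\circ A=\alpha^{\pm1}$, which forces $\alpha=1$, a contradiction. So there are no irreducible flat connections, and $\lfo(X)=0$.

The spin structure induced on the fiber is $A$-invariant. Such a structure is unique, because $A-I$ is invertible modulo $2$. It is therefore the one given by the Lie group framing. This structure extends over the complement of a regular fiber in the rational elliptic surface, which has signature $-8$. Thus $\rho(X)=1$, and $\lsw(X)$ is odd by \cite[Theorem A]{MRS11}.

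Finally, $-I$ commutes with $A$ and reverses the orientation of $T^3$. It defines an orientation-reversing diffeomorphism of $X$ that preserves $1_X$. Hence $\lsw(-X)=\lsw(X)$.
\end{proof}

\begin{thebibliography}{MMS97}

\bibitem[APS75]{APS75} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975).

\bibitem[CS76]{CS76} S. Cappell and J. Shaneson, \emph{Some new four-manifolds}, Ann. of Math. 104 (1976).

\bibitem[D87]{D87} S. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. 26 (1987).

\bibitem[D02]{D02} S. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press, 2002.

\bibitem[FO93]{FO93} M. Furuta and H. Ohta, \emph{Differentiable structures on punctured $4$-manifolds}, Topology Appl. 51 (1993).

\bibitem[GL80]{GL80} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

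\bibitem[H97]{H97} C. Herald, \emph{Flat connections, the Alexander invariant, and Casson's invariant}, Comm. Anal. Geom. 5 (1997).

\bibitem[K61]{K61} S. Kinoshita, \emph{On the Alexander polynomials of $2$-spheres in a $4$-sphere}, Ann. of Math. 74 (1961).

\bibitem[LRS18]{LRS18} J. Lin, D. Ruberman and N. Saveliev, \emph{On the Fr{\o}yshov invariant and monopole Lefschetz number}, arXiv:1802.07704.

\bibitem[LRS20]{LRS20} J. Lin, D. Ruberman and N. Saveliev, \emph{On the monopole Lefschetz number of finite order diffeomorphisms}, arXiv:2004.05497.

\bibitem[Ma19]{Ma19} L. Ma, \emph{A surgery formula for the Casson--Seiberg--Witten invariant of integral homology $S^1\times S^3$}, arXiv:1909.01533.

\bibitem[Ma20]{Ma20} L. Ma, \emph{Surgery and excision for Furuta--Ohta invariants on homology $S^1\times S^3$}, arXiv:2006.04197.

\bibitem[Ma21]{Ma21} L. Ma, \emph{Periodic index theory and equivariant torus signature}, arXiv:2101.10243.

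\bibitem[Mi68]{Mi68} J. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968.

\bibitem[MMS97]{MMS97} J. Morgan, T. Mrowka and Z. Szab\'o, \emph{Product formulas along $T^3$ for Seiberg--Witten invariants}, Math. Res. Lett. 4 (1997).

\bibitem[MRS11]{MRS11} T. Mrowka, D. Ruberman and N. Saveliev, \emph{Seiberg--Witten equations, end-periodic Dirac operators, and a lift of Rohlin's invariant}, J. Differential Geom. 88 (2011).

\bibitem[MRS14]{MRS14} T. Mrowka, D. Ruberman and N. Saveliev, \emph{Index theory of the de Rham complex on manifolds with periodic ends}, Algebr. Geom. Topol. 14 (2014).

\bibitem[R20]{R20} D. Ruberman, \emph{A Levine--Tristram invariant for knotted tori}, arXiv:2010.02355.

\bibitem[RS04]{RS04} D. Ruberman and N. Saveliev, \emph{Rohlin's invariant and gauge theory II. Mapping tori}, Geom. Topol. 8 (2004).

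\bibitem[Sh69]{Sh69} J. Shaneson, \emph{Wall's surgery obstruction groups for $G\times\Z$}, Ann. of Math. 90 (1969).

\bibitem[W71]{W71} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. 3 (1971).

\end{thebibliography}

\end{document}
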